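# Colligations are determined by one characteristic function and one divisor of sublinear level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin proved that a colligation with $N$-dimensional inner space is determined by its characteristic functions and divisors of all levels $j=1,2,\dots$. Known degree bounds reduce this to level $O(N\log N)$. We prove that one level $j=N^{3/5+o(1)}$ suffices, uniformly in the other parameters, and that level $(2-o(1))\log_2N$ is necessary. The proof also gives a sublinear size bound in the quantum Kippenhahn theorem, and a lower bound $n^{5/3-o(1)}$ for branching programs that compute polynomial identities of $n\times n$ matrices.

## 1. Introduction

We work over $\mathbb C$. Let
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$$
act on $\mathbb C^\alpha\oplus(\mathbb C^m\otimes\mathbb C^N)$, with blocks $b_\phi,c_\psi,d_{\phi\psi}$ for $1\le\phi,\psi\le m$. The group $\mathrm{GL}_N$ acts by conjugation through $1_\alpha\oplus(1_m\otimes u)$.

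As in [N], $[\mathcal M_N]$ and $[\mathcal{GL}_N]$ denote the categorical quotients of the sets of all $g$ and of invertible $g$. The set of $\mathrm U(N)$-classes of unitary $g$ is $\mathcal U_N$, and $\mathcal U_\infty=\bigcup_N\mathcal U_N$.

Let $E_{\phi\psi}$ be the matrix units of $\mathrm{Mat}_m$ tensored with $1_N$. For $S=(S_{\phi\psi})$ with blocks in $\mathrm{Mat}_j$, put $\tilde S=\sum E_{\phi\psi}\otimes S_{\phi\psi}$. The *data of level $j$* are
$$\chi_g^{(j)}(S)=a\otimes1+(b\otimes1)\tilde S\bigl(1-(d\otimes1)\tilde S\bigr)^{-1}(c\otimes1),\qquad p_g^{(j)}(S)=\det\bigl(1-(d\otimes1)\tilde S\bigr).$$
Since $p_g^{(j)}(0)=1$, this polynomial is determined by its divisor. Padding $S$ with zeros shows that each level determines the lower ones.

### Previous results

The main theorems of [N] (Theorems 2.10 and 2.11) say that the data of all levels separate the points of the four spaces above.

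That proof recovers invariants of degree $r$ from level $r+O(1)$. Derksen and Makam [DM2], using Shitov's length bound [Sh], showed that traces of words of length $O(N\log N)$ separate closed orbits of matrix tuples. Hence level $O(N\log N)$ suffices. Sprung [Sp] recently improved the lower-order terms of Shitov's bound.

For the related questions about pencils of $k$ matrices of size $M$, the best bounds I know are linear in $M$.

* A nonzero noncommutative series with a realization of size $M$ has a nonzero term of degree less than $M$. By the Amitsur–Levitzki degree bound, it is nonzero on matrices of size $\lceil M/2\rceil$. Bogdanov and Wee [BW] conjectured that logarithmic size suffices for branching programs.
* Derksen, Klep, Makam and Volčič [DKMV] showed that ranks of pencils evaluated at size $(2k+1)M$ decide unitary similarity. They also obtained size $(k+1)M$ in the quantum Kippenhahn theorem of Klep and Volčič.

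### New results

Define the nondecreasing functions
$$D(M)=3\left\lceil3M^{3/5}(1+\ln M)^{1/5}\right\rceil,\qquad J(M)=\bigl(2+\lfloor\log_2M\rfloor\bigr)D(M).$$

**Theorem 1.** *Let $\kappa=\lceil\log_2(2N^2)\rceil$ and $\mu=\min(m,\kappa^2+2)$. Fix any $j\ge J(2\mu N+1)$. The single pair $(\chi_g^{(j)},p_g^{(j)})$ separates the points of each of $[\mathcal M_N]$, $[\mathcal{GL}_N]$ and $\mathcal U_N$. Neretin's level-$j$ data for $\mathcal U_\infty$ separate any two classes that have representatives in $\mathrm U(\alpha+mN)$.*

Thus level $O(N^{3/5}\log^{6/5}N)$ suffices for fixed $m$. Level $O(N^{3/5}\log^{12/5}N)$ suffices for all $m$ and $\alpha$, with an absolute constant.

**Theorem 2.** *If $m\ge2$ and $N\ge(j+4)2^{1+j/2}$, there are two distinct classes in $\mathcal U_N$ with the same data of level $j$.*

So no fixed level works for all $N$. The exact order of growth, between $\log N$ and $N^{3/5+o(1)}$, is not settled here.

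Theorem 1 rests on a result about pencils. For $A=(A_1,\dots,A_k)\in\mathrm{Mat}_M^k$, put $L_A(Y)=1-\sum A_i\otimes Y_i$.

**Theorem 3.** *The following hold for every $k$.*

(a) *Let $n\ge D(M)$, let $u$ be a row and let $v$ be a column. If $(u\otimes1)L_A(Y)^{-1}(v\otimes1)$ vanishes identically on $\mathrm{Mat}_n^k$, then $u\,w(A)\,v=0$ for every word $w$.*

(b) *Let $n\ge J(2M)$ and $B\in\mathrm{Mat}_M^k$. If $\det L_A=\det L_B$ on $\mathrm{Mat}_n^k$, then $A$ and $B$ have the same composition factors, with the same multiplicities.*

(c) *If $A$ is irreducible and $M\ge2$, there are Hermitian matrices $Y_i$ of size $J(M+1)$ such that $\sum A_i\otimes Y_i$ has an algebraically simple nonzero eigenvalue.*

Part (c) is the quantum Kippenhahn theorem with a sublinear size bound. An algebraic branching program with $M$ vertices computes an entry of $L_A^{-1}$ for a strictly triangular tuple $A$ of size $M$. Part (a) therefore gives the following.

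**Corollary.** *A noncommutative algebraic branching program that computes a nonzero polynomial identity of $\mathrm{Mat}_n(\mathbb C)$ has $\Omega(n^{5/3}/\log^{1/3}n)$ vertices.*

**Method.** We study the space $W_n$ reached from a vector by resolvents of size $n$, and the number $e_n$ of new directions obtained by applying one more $A_i$. The main inequality says that $e_n$ must decrease strictly unless $W_n$ is much larger than $W_{n-1}$. This forces $\dim W_n$ to grow roughly like $n^{5/3}$ or faster, until it stabilizes. A rank-halving argument then passes from resolvents to determinants.

Throughout, "generic" means outside a proper algebraic subset.

## 2. The main inequality

The first lemma is the standard maximal-rank argument, which goes back to Flanders.

**Lemma 4.** *If $\Phi_0$ has maximal rank in a linear space $\mathcal L$ of linear maps, then $\Phi(\ker\Phi_0)\subset\operatorname{im}\Phi_0$ for every $\Phi\in\mathcal L$.*

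*Proof.* Otherwise $\Phi_0+\varepsilon\Phi$ has larger rank for small $\varepsilon\ne0$. ∎

Let $\mathrm{GL}_n$ act on $\mathbb T=\mathrm{Mat}_n^{k+1}$ by simultaneous conjugation. The next lemma is a version of the regularity lemma of Ivanyos, Qiao and Subrahmanyam [IQS].

**Lemma 5.** *Let $\mathcal E$ be a finite-dimensional rational $\mathrm{GL}_n$-module on which each scalar matrix $t$ acts as multiplication by $t$. Let $X\mapsto I(X)$ be an equivariant map from $\mathbb T$ to subspaces of $\mathcal E$, with constructible graph. Then $n$ divides $\dim I(X)$ for generic $X$.*

*Proof.* In characteristic zero, a map with constructible graph agrees generically with a rational map. Let $r$ be the generic dimension of $I(X)$. Choose a polynomial map $\omega:\mathbb T\to\Lambda^r\mathcal E$ whose coordinates have no common factor and which generically spans $\Lambda^rI(X)$. It is unique up to a constant.

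By equivariance, $h^{-1}\omega(hXh^{-1})=c(h)\omega(X)$ for an algebraic character $c$ of $\mathrm{GL}_n$. Thus $c=\det^l$ for an integer $l$. Taking $h=t$ gives $t^{-r}=t^{ln}$. ∎

We regard an element of $U\otimes\mathrm{Mat}_n$ as a matrix with entries in $U$.

**Proposition 6.** *Let $A_0,\dots,A_k:U\to U'$ be linear maps with $\sum A_iU=U'$, and let $V=\dim U\ge1$. Put $T(X)=\sum_{i=0}^kA_i\otimes X_i$. Suppose that $z:\mathbb T\to U\otimes\mathrm{Mat}_n$ is an equivariant polynomial map such that $T(X)z(X)=0$, and that the entries of all the $z(X)$ span $U$. Then*
$$\dim U'-\dim U+1\le\frac Vn\Bigl(1+\frac Vn\Bigr)(1+\ln V).\tag{1}$$

Derksen and Makam [DM1] combined divisibility with rectangular evaluations to bound noncommutative rank. Here we also apply divisibility to the derivatives of $z$. This shows that adding a few columns to $X$ makes $T$ surjective.

*Proof.* Stack the $X_i$ vertically, so that $\mathbb T=\operatorname{Hom}(\mathbb C^n,\mathcal B)$ with $\mathcal B=(\mathbb C^n)^{k+1}$. Put
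$$s=\lfloor(1+V/n)\ln V\rfloor+1\le(1+V/n)(1+\ln V).$$

Applying linear functionals to the entries of $z$ identifies $U^*$ with a $V$-dimensional space $\mathcal F$ of equivariant polynomial maps $\mathbb T\to\mathrm{Mat}_n$. Let $\mathcal F^r(X)$ consist of those that vanish to order at least $r$ at $X$. Let $\mathcal G^r=\mathcal G^r(X)$ be the space of their Taylor terms of degree $r$ at $X$. In Steps 1–3, $X$ is generic.

**Step 1: an expansion property.** Write
$$\mathcal G^1\subset\operatorname{Hom}(\mathbb T,\mathrm{Mat}_n)=\operatorname{Hom}(\mathcal B,\mathcal E),\qquad\mathcal E=\mathbb C^n\otimes\mathrm{Mat}_n.$$
Scalars act on $\mathcal E$ as required in Lemma 5. For a subspace $\mathcal H\subset\mathcal G^1$, put $I(\mathcal H)=\sum_{h\in\mathcal H}h(\mathcal B)$. We claim that
$$\dim I(\mathcal H)\ge\frac nV\dim\mathcal H\quad\text{for every }\mathcal H\subset\mathcal G^1.\tag{2}$$

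The function $\theta(\mathcal H)=\dim I(\mathcal H)-\frac nV\dim\mathcal H$ satisfies
$$\theta(\mathcal H+\mathcal H')+\theta(\mathcal H\cap\mathcal H')\le\theta(\mathcal H)+\theta(\mathcal H').$$
It therefore has a unique largest minimizer $\mathcal H(X)$, and this holds for every $X$. By uniqueness, the map $X\mapsto I(\mathcal H(X))$ is equivariant. Its graph is defined by rank conditions and quantifiers over Grassmannians, so it is constructible by Chevalley's theorem. By Lemma 5, $\dim I(\mathcal H(X))$ is generically a multiple of $n$.

If $\theta(\mathcal H(X))<0$, this dimension is less than $n$, because $\dim\mathcal G^1\le V$. So it is zero. Then $\mathcal H(X)=0$ and $\theta(\mathcal H(X))=0$, a contradiction. This proves (2).

**Step 2: choosing the columns.** Put $\mathcal H_0=\mathcal G^1$. Given $\mathcal H_{i-1}$, choose $\beta_i\in\mathcal B$ so that the evaluation map $h\mapsto h(\beta_i)$ has maximal rank on $\mathcal H_{i-1}$. Let $\mathcal H_i$ be its kernel. By Lemma 4, $I(\mathcal H_i)$ lies in its image. Together with (2), this gives
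$$\frac nV\dim\mathcal H_i\le\dim\mathcal H_{i-1}-\dim\mathcal H_i.$$
Since $\ln(1+n/V)\ge n/(n+V)$, we obtain $\dim\mathcal H_s\le V(1+n/V)^{-s}<1$.

Let $B$ be the matrix with columns $\beta_1,\dots,\beta_s$, and put
$$\Pi=\{B\gamma:\gamma\in\mathrm{Mat}_{s\times n}\}\subset\mathbb T.$$
We have shown that no nonzero element of $\mathcal G^1$ vanishes on $\Pi$.

**Step 3: no nonzero element of $\mathcal F$ vanishes on $X+\Pi$.** We first show that
$$\partial_Z\mathcal G^r\subset\mathcal G^{r-1}\qquad(Z\in\mathbb T,\ r\ge1).\tag{3}$$
This is É. Cartan's classical property of fundamental forms.

Near a generic $X$, the spaces $\mathcal F^r$ form vector bundles. So any $f\in\mathcal F^r(X)$ extends to a holomorphic curve $f_t\in\mathcal F^r(X+tZ)$. The polynomial $Y\mapsto f_t(X+tZ+Y)$ has no terms of degree below $r$. Neither does its $t$-derivative at $0$, which is
$$\dot f_0(X+Y)+\partial_Zf(X+Y).$$
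Hence $\dot f_0\in\mathcal F^{r-1}(X)$, and its term of degree $r-1$ is $-\partial_Z$ of the degree-$r$ term of $f$. This proves (3).

Next we show by induction that no nonzero $h\in\mathcal G^r$ vanishes on $\Pi$. The case $r=0$ is trivial, and $r=1$ is Step 2. Let $r\ge2$ and $h|_\Pi=0$. For $Z\in\Pi$, the form $\partial_Zh\in\mathcal G^{r-1}$ vanishes on $\Pi$, so it is zero. Every derivative of $h$ of order $r-1$ is therefore an element of $\mathcal G^1$ that vanishes on $\Pi$. All these derivatives are zero, so $h=0$.

If a nonzero $f\in\mathcal F$ vanished on $X+\Pi$, its lowest nonzero Taylor term would vanish on $\Pi$. We have just excluded this.

**Step 4: surjectivity.** Step 3 says that the entries of the matrices $z(X+B\gamma)$ span $U$ as $\gamma$ varies. This is a Zariski open condition on
$$\hat X=(X\ \ B)\in\operatorname{Hom}(\mathbb C^{n+s},\mathcal B).$$
We may therefore take $\hat X$ generic. Then $T(\hat X):U\otimes\mathbb C^{n+s}\to U'\otimes\mathbb C^n$ has maximal rank among such evaluations.

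Its kernel contains the columns of $\binom{1}{\gamma}z(X+B\gamma)$ for every $\gamma$. Thus the $U$-components of its kernel vectors span $U$. Apply Lemma 4 to the maps $T(\hat Z)$, where $\hat Z$ has a single nonzero entry. It follows that $\operatorname{im}T(\hat X)$ contains $A_iU\otimes\mathbb C^n$ for every $i$. So $T(\hat X)$ is surjective.

The kernel of the square evaluation $T(X)$ is nonzero, so it has dimension at least $n$ by Lemma 5. Therefore
$$n\dim U'=\operatorname{rk}T(\hat X)\le\operatorname{rk}T(X)+sV\le nV-n+sV.$$
This gives (1). ∎

## 3. Growth of resolvent spaces

Fix $A\in\mathrm{Mat}_M^k$, and let $\mathcal A$ be the unital algebra it generates. Put $A_0=1$, $\mathcal S=\operatorname{span}(A_0,\dots,A_k)$ and $T(X)=T_A(X)=\sum_{i=0}^kA_i\otimes X_i$. If $X_0$ is invertible, then
$$T(X)=(1\otimes X_0)L_A(Y),\qquad Y_i=-X_0^{-1}X_i.\tag{4}$$

For a row $\xi$ and a column $\eta$ of length $n$, abbreviate $1\otimes\xi$ and $1\otimes\eta$ to $\xi$ and $\eta$. Let $\mathcal C_n=\mathcal C_n(A)$ be the Euclidean closure of the set of $M\times M$ matrices
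$$\xi\,T(X)^{-1}\eta,\qquad X\in\mathrm{Mat}_n^{k+1},\quad\det T(X)\ne0,$$
with $\xi$ and $\eta$ arbitrary. These sets are closed under scalar multiplication, and
$$1\in\mathcal C_1\subset\mathcal C_2\subset\dots\subset\mathcal A.$$
Inverting $\left(\begin{smallmatrix}1&-A_i\\0&1\end{smallmatrix}\right)$ shows that $A_i\in\mathcal C_2$. Differentiating $(1-tA_i)^{-1}$ shows that $\mathcal S\subset\operatorname{span}\mathcal C_1$.

The next lemma describes the series and feedback connections of system theory.

**Lemma 7.** *Let $H\in\mathcal C_r$ and $R\in\mathcal C_s$. Then $HR\in\mathcal C_{r+s}$. If $1-RH$ is invertible, then also $H(1-RH)^{-1}\in\mathcal C_{r+s}$.*

*Proof.* By continuity we may assume that $H=\xi T^{-1}\eta$ and $R=\xi'T'^{-1}\eta'$. Since $A_0=1$, both
$$\begin{pmatrix}T&-\eta\xi'\\0&T'\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}T&-\eta\xi'\\-\eta'\xi&T'\end{pmatrix}$$
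are evaluations of the pencil at size $r+s$.

The inverse of the first has upper right block $T^{-1}\eta\xi'T'^{-1}$, which gives $HR$. The second is invertible when $1-RH$ is, and its inverse has upper left block $(T-\eta R\xi)^{-1}$. Finally, $\xi(T-\eta R\xi)^{-1}\eta=H(1-RH)^{-1}$. ∎

**Proposition 8.** *For every $v\in\mathbb C^M$, the set $\mathcal C_{D(M)}v$ spans $\mathcal Av$.*

*Proof.* Put $\ell=1+\ln M$ and $K=\lceil3M^{3/5}\ell^{1/5}\rceil$, so that $D(M)=3K$. Define
$$W_n=\operatorname{span}\mathcal C_nv,\qquad e_n=\dim\mathcal SW_n-\dim W_n,$$
and, for $n\ge2$, put $V_n=\dim W_n-\dim W_{n-1}$. Lemma 7 gives $\mathcal SW_n\subset W_{n+1}$. Hence
$$e_n\le V_{n+1},\qquad\sum V_n\le M,\qquad\sum e_n\le M.\tag{5}$$

Suppose that $W_{3K}\ne\mathcal Av$. Then no $W_n$ with $n\le3K$ is $\mathcal A$-invariant, so $e_n\ge1$ for these $n$.

Fix $2\le n\le3K$. The $A_i$ induce maps
$$U=W_n/W_{n-1}\longrightarrow U'=\mathcal SW_n/\mathcal SW_{n-1}$$
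whose images span $U'$. Here $\dim U=V_n\ge1$ and $\dim U'-\dim U=e_n-e_{n-1}$.

The map $z(X)=\operatorname{adj}(T(X))(v\otimes1_n)$ is polynomial and equivariant, and its entries span $W_n$. The entries of $T(X)z(X)=\det T(X)\,(v\otimes1_n)$ lie in $\mathbb Cv\subset\mathcal SW_{n-1}$. So Proposition 6 applies to $z$ modulo $W_{n-1}$ and gives
$$e_n-e_{n-1}+1\le\ell\left(\frac{V_n}n+\frac{V_n^2}{n^2}\right).\tag{6}$$

Put $w=2M/K$ and $t=\lfloor2w\rfloor$. By (5) we have $3K\le M$, so $t\ge1$. Also $t\le4M/K\le K$. Again by (5),
$$\sum_{r=K}^{2K-1}\Bigl(e_r+\frac1t\sum_{n=r+1}^{r+t}V_n\Bigr)\le2M.$$
Choose $r$ for which the summand is at most $w$. Then
$$e_r\le w,\qquad y:=\sum_{n=r+1}^{r+t}\frac{V_n}n\le\frac{tw}K\le\frac{2w^2}K.$$
Summing (6) over $r<n\le r+t$ gives
$$w<1-w+t\le e_{r+t}-e_r+t\le\ell(y+y^2).$$
Divide by $w$ and use $\ell^3/M\le27\exp(-2)<4$:
$$1<\frac{4\ell M}{K^2}+\frac{32\ell M^3}{K^5}\le\frac49\Bigl(\frac{\ell^3}M\Bigr)^{1/5}+\frac{32}{243}<1.$$
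This is a contradiction. ∎

**Proof of Theorem 3(a).** By (4) and continuity, the hypothesis gives $u\,\mathcal C_nv=0$. Proposition 8 then gives $u\mathcal Av=0$. ∎

## 4. From resolvents to determinants

The following descent is modelled on Shitov's rank halving [Sh]. There, each step multiplies the word length. Here, because of feedback, each step only adds $D(M)$ to the size.

**Proposition 9.** *Let $A$ be a direct sum of pairwise nonisomorphic irreducible tuples, of total size $M$. For every nonzero $H_0\in\mathcal C_2$, the set $\mathcal C_{J(M)}$ contains a rank-one idempotent whose image lies in $\operatorname{im}H_0$.*

*Proof.* By the density theorem, $\mathcal A$ is the full block diagonal algebra. Write $D=D(M)$.

Let $H\in\mathcal C_r$ have rank $\rho\ge1$, and factor $H=PQ$ through $\mathbb C^\rho$. In a block where $H$ is nonzero, choose a rank-one $Z\in\mathcal A$ with $HZH\ne0$. Then $QZP$ has rank one.

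Suppose that $\rho\ge2$. Then $QZP$ is not scalar, so there are a column $x$ and a row $y$ with $yx=0$ and $yQZPx\ne0$. Proposition 8, applied to $Px$, gives $R\in\mathcal C_D$ with $yQRPx\ne0$. Thus $G=QRP$ is not scalar. For nonzero $\lambda$ outside the spectrum of $G$, Lemma 7 gives
$$P(\lambda-G)^{-1}Q=\lambda^{-1}H(1-\lambda^{-1}RH)^{-1}\in\mathcal C_{r+D}.$$

Let $F$ be the leading Laurent coefficient of $(\lambda-G)^{-1}$ at an eigenvalue $\lambda_0$. Since $\mathcal C_{r+D}$ is a closed cone, it contains $PFQ$. The rank of $F$ is the number of Jordan blocks of maximal size for $\lambda_0$.

If $G$ has at least two eigenvalues, choose $\lambda_0$ of multiplicity at most $\rho/2$. If it has only one, its largest Jordan blocks have size at least two. In both cases
$$1\le\operatorname{rk}PFQ\le\rho/2,\qquad\operatorname{im}PFQ\subset\operatorname{im}H.$$

Starting from $H_0$, we reach $\rho=1$ after at most $\lfloor\log_2M\rfloor$ steps. Proposition 8 and rescaling then give $R\in\mathcal C_D$ with $QRP=1$. The matrix $HR$ is the required idempotent. The total size is at most $2+(\lfloor\log_2M\rfloor+1)D\le J(M)$. ∎

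**Proof of Theorem 3(b).** Suppose the conclusion fails. Let $C^{(1)},\dots,C^{(l)}$ be the distinct irreducible factors whose multiplicities in $A$ and $B$ differ, and let $\delta_i\ne0$ be the differences. The tuple $C=\bigoplus C^{(i)}$ has size at most $2M$.

By (4), $\det T_A=\det T_B$ at size $n$. Hence
$$\prod_i\det T_{C^{(i)}}(X)^{\delta_i}=1.$$
Take the logarithmic derivative along $X_0\mapsto X_0+\varepsilon\eta\xi$ and pass to the closure. This gives
$$\sum_i\delta_i\operatorname{tr}H_i=0\quad\text{for every }H=\bigoplus H_i\in\mathcal C_n(C).$$
By Proposition 9, $\mathcal C_n(C)$ contains a rank-one idempotent. It is supported in a single block $i$, so $\delta_i=0$. This is a contradiction. ∎

**Proof of Theorem 3(c).** Let $C=A\oplus0$, of size $M+1$, and let $n=J(M+1)$. Apply Proposition 9 with $H_0$ equal to a nonzero $C_i$. This gives a rank-one idempotent $H\oplus0\in\mathcal C_n(C)$.

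Approximating it, we find $X,\xi,\eta$ such that $\tilde H=\xi T_A(X)^{-1}\eta$ has a simple eigenvalue $\lambda$ near $1$, while $\varepsilon=\xi X_0^{-1}\eta$ is near $0$. Put $Y_i(t)=-(X_0-t\eta\xi)^{-1}X_i$. Then
$$\det L_A(Y(t))=\frac{\det T_A(X)\,\det(1-t\tilde H)}{(\det X_0)^M(1-t\varepsilon)^M}$$
has a simple zero at $t=1/\lambda$. So the polynomial $\Delta=\det L_A$ has an irreducible factor $\Delta_1$ of multiplicity one.

Since $\Delta_1(0)\ne0$, the polynomial $\Delta_1$ does not divide its Euler derivative. At a generic point $Y$ of $\{\Delta_1=0\}$, the function $t\mapsto\Delta(tY)$ therefore has a simple zero at $t=1$. This means that $1$ is a simple eigenvalue of $\sum A_i\otimes Y_i$.

The set of $Y$ that give a simple nonzero eigenvalue is thus nonempty. It is also constructible and Euclidean open, so it contains a nonempty Zariski open set. Hermitian tuples are Zariski dense, so it contains one of them. ∎

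## 5. Proof of Theorem 1

We use two facts recorded in [N, §§3.1–3.3].

First, by the first fundamental theorem for matrices, vectors and covectors, the $\mathrm{GL}_N$-invariant polynomials in $g$ are generated by the entries of
$$a,\qquad\operatorname{tr}w(d),\qquad b_\phi\,w(d)\,c_\psi,\tag{7}$$
where $w(d)$ runs over words in the blocks $d_{\phi\psi}$.

Second, these invariants separate the points of $[\mathcal M_N]$, $[\mathcal{GL}_N]$ and $\mathcal U_N$.

Let $g$ and $g'$ have the same data of level $j$. We show that their invariants (7) agree.

### The case $j\ge J(2mN+1)$

Setting $S=0$ gives $a=a'$.

Put $A_{\phi\psi}=dE_{\phi\psi}$ and $A'_{\phi\psi}=d'E_{\phi\psi}$. Then $p_g^{(j)}=\det L_A$ and $p_{g'}^{(j)}=\det L_{A'}$. By Theorem 3(b), corresponding words in $A$ and $A'$ have equal traces. These include all the traces in (7), because
$$\operatorname{tr}(A_{\phi_1\psi_1}\cdots A_{\phi_r\psi_r})=\operatorname{tr}(d_{\psi_r\phi_1}d_{\psi_1\phi_2}\cdots d_{\psi_{r-1}\phi_r}).$$

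Now fix corresponding rows $\mathbf b,\mathbf b'$ of $b,b'$ and corresponding columns $\mathbf c,\mathbf c'$ of $c,c'$. Put
$$\hat A_{\phi\psi}=\begin{pmatrix}0&\mathbf bE_{\phi\psi}&-\mathbf b'E_{\phi\psi}\\0&A_{\phi\psi}&0\\0&0&A'_{\phi\psi}\end{pmatrix},\qquad u=(1,0,0),\qquad v=\begin{pmatrix}0\\\mathbf c\\\mathbf c'\end{pmatrix}.$$
Then $(u\otimes1)L_{\hat A}(S)^{-1}(v\otimes1)$ is a block of $\chi_g^{(j)}-\chi_{g'}^{(j)}$, so it vanishes. The tuple $\hat A$ has size $2mN+1$. Theorem 3(a) gives
$$u\hat A_{\phi_0\psi_0}\cdots\hat A_{\phi_r\psi_r}v=0\qquad(r\ge0).$$
This says that $\mathbf b_{\phi_0}d_{\psi_0\phi_1}\cdots d_{\psi_{r-1}\phi_r}\mathbf c_{\psi_r}$ has the same value for $g$ and $g'$. So all the invariants (7) agree.

### Removing the dependence on $m$

The next lemma uses the divide-and-conquer pattern familiar from identity testing for read-once branching programs [FS].

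**Lemma 10.** *Let $G$ be a polynomial map from an affine space to a unital algebra of dimension at most $2^\kappa$. Every word in the elements $G(t)$ is a linear combination of words that each use at most $\kappa^2+1$ distinct parameters $t$.*

*Proof.* Words of length at most $2^\kappa$ span all words. So it suffices to show, by induction on $i$, that $1+i\kappa$ parameters are enough for words of length at most $2^i$. This is clear for $i=0$.

For the inductive step, split a word into two halves. It is then enough to treat a product $w_1(s)w_2(s')$, where $w_1,w_2$ are fixed words evaluated at tuples $s,s'$ of $q=1+i\kappa$ parameters each.

Let $\lambda$ be a linear functional that vanishes on all words with at most $q+\kappa$ distinct parameters. Suppose that the polynomial $f(s,s')=\lambda(w_1(s)w_2(s'))$ is nonzero. Impose a maximal set of equations $s_r=s'_r$ under which $f$ remains nonzero. Let $h$ be the number of remaining indices $r$. By the choice of $\lambda$, we have $h>\kappa$.

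Choose generically one value for each identified index and two values for each remaining index. This gives $2^h$ tuples $s^\epsilon$, indexed by $\epsilon\in\{0,1\}^h$. By maximality and genericity, $f(s^\epsilon,s^\delta)\ne0$ exactly when $\epsilon$ and $\delta$ differ in every coordinate. So the $2^h$ elements $w_1(s^\epsilon)$ are linearly independent, which is impossible.

Hence $f=0$ for every such $\lambda$, which completes the induction. ∎

Now let $m>\mu=\kappa^2+2$, and suppose that $g$ and $g'$ differ on an invariant (7). For a row $y$ and a column $x$ of length $m$, put
$$G(y,x)=\sum y_\phi x_\psi\,(d_{\phi\psi}\oplus d'_{\phi\psi})\in\mathrm{Mat}_N\oplus\mathrm{Mat}_N.$$
We know that $a=a'$. The difference of the traces in (7) is given by a linear functional on this algebra, and so is the difference of a fixed entry of $b_\phi w c_\psi$. By Lemma 10, one of these functionals is nonzero on a word that uses at most $\kappa^2+1$ pairs $(y,x)$.

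Add one pair of coordinate vectors to account for $b_\phi$ and $c_\psi$. Collect the rows into a $\mu\times m$ matrix $\mathbf y$ and the columns into an $m\times\mu$ matrix $\mathbf x$. Omitting identity tensor factors, define
$$\bar g=\begin{pmatrix}a&b\mathbf x\\\mathbf yc&\mathbf yd\mathbf x\end{pmatrix},$$
and define $\bar g'$ in the same way. These colligations have $\mu$ in place of $m$, and they differ on an invariant (7). But
$$\chi_{\bar g}^{(j)}(S)=\chi_g^{(j)}(\mathbf xS\mathbf y),\qquad p_{\bar g}^{(j)}(S)=p_g^{(j)}(\mathbf xS\mathbf y),$$
so they have the same data of level $j\ge J(2\mu N+1)$. This contradicts the case already proved.

### The space $\mathcal U_\infty$

In [N, §§2.4–2.5], the divisor is extended to a Grassmannian. In the chart $\Lambda=S^{-1}$ its equation is
$$(\det\Lambda)^N\,p_g^{(j)}(\Lambda^{-1})=0.\tag{8}$$
For $\mathcal U_\infty$, one forgets the multiplicity of the component $\det(1-S)=0$.

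Suppose that $g,g'\in\mathrm U(\alpha+mN)$ have the same data in this sense. Then $p_g^{(j)}=p_{g'}^{(j)}\det(1-S)^r$ for an integer $r$. By (8), their multiplicities along $\det\Lambda=0$ differ by $r$. So $r=0$, and the result for $\mathcal U_N$ applies. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the two irreducible representations of an odd Clifford algebra. They are a known source of inequivalent pencils with equal scalar determinants [NT].

Let $l\in\{j+2,j+3\}$ be odd, and put $\sigma=2^{(l-1)/2}$. Choose anticommuting Hermitian involutions $\gamma_1,\dots,\gamma_l$ of size $\sigma$. Their product is a nonzero scalar.

It suffices to treat $N=(l+1)\sigma\le(j+4)2^{1+j/2}$. Indeed, the maps $\mathcal U_N\to\mathcal U_{N+1}$ are injective [N, Proposition 2.1] and preserve equality of data.

Write $\mathbb C^N=\bigoplus_{r=0}^l\mathbb C^\sigma$. Let $H_1$ act as the scalar $r$ on summand $r$. Let $H_2^\pm$ have the block $(2\pm\gamma_r)^{1/2}$ in positions $(0,r)$ and $(r,0)$ for $1\le r\le l$, and zeros elsewhere. Put
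$$H^\pm=\operatorname{diag}(H_1,H_2^\pm,0,\dots,0),\qquad d^\pm=(H^\pm+i)^{-1}(H^\pm-i),\qquad g^\pm=1_\alpha\oplus d^\pm.$$
The matrices $g^\pm$ are unitary, and their characteristic functions equal $1$ at every level.

**The classes are distinct.** A matrix $u$ conjugating $g^+$ to $g^-$ would commute with $H_1$, so $u=\bigoplus u_r$. It would also conjugate $H_2^+$ to $H_2^-$. Multiplying the equations for the blocks $(0,r)$ and $(r,0)$ gives $u_0\gamma_ru_0^{-1}=-\gamma_r$ for all $r$. This is impossible, because $l$ is odd and $\gamma_1\cdots\gamma_l$ is a nonzero scalar.

**The determinants agree.** Put $q_\pm(\Lambda)=\det(H^\pm\otimes1_j-\tilde\Lambda)$. Then
$$p_{g^\pm}^{(j)}(S)=\det(1-S)^N\,\frac{q_\pm\bigl(-i(1+S)(1-S)^{-1}\bigr)}{q_\pm(-i)}.$$
It is therefore enough to prove $q_+(\Lambda)=q_-(\Lambda)$ for generic Hermitian $\Lambda$. Taking a Schur complement in the last $m-2$ blocks reduces this to the case $m=2$.

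Put
$$Y_r=\Lambda_{22}+\Lambda_{21}(r-\Lambda_{11})^{-1}\Lambda_{12}.$$
Eliminate first the block containing $H_1$, and then the summands $1,\dots,l$. Up to a factor independent of the sign, $q_\pm$ equals
$$\det\Bigl(-1\otimes Y_0+\sum_{r=1}^l(2\pm\gamma_r)\otimes Y_r^{-1}\Bigr).\tag{9}$$

With $\Theta=\Lambda_{11}-\Lambda_{12}\Lambda_{22}^{-1}\Lambda_{21}$, we have
$$Y_r^{-1}=\Lambda_{22}^{-1}-\Lambda_{22}^{-1}\Lambda_{21}(r-\Theta)^{-1}\Lambda_{12}\Lambda_{22}^{-1}.$$
By the Cayley–Hamilton theorem, these matrices span a space of dimension at most $j+1<l$. They are Hermitian, so $\sum_{r=1}^l t_rY_r^{-1}=0$ for some real unit vector $(t_r)$.

The matrix $\gamma=\sum t_r\gamma_r$ satisfies $\gamma^2=1$ and $\gamma\gamma_r\gamma=2t_r\gamma-\gamma_r$. Conjugation by $\gamma\otimes1$ therefore interchanges the two matrices in (9). Hence $q_+=q_-$. ∎
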